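# A short proof of Anjos's theorem on the symplectomorphism group of S²×S²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anjos determined the homotopy type and the Pontryagin ring of the symplectomorphism group of $S^2\times S^2$ when the ratio of the areas of the factors lies in $(1,2]$. The known proofs analyse the stratum of almost complex structures with a holomorphic sphere of square $-2$, together with its tubular neighbourhood. We use instead the space of pairs $(J,C)$, where $C$ is a $J$-holomorphic sphere of square $+2$. This gives a short proof that starts from textbook facts.

## 1. Introduction

Identify the round sphere $S^2$ with $\mathbb{CP}^1$. Let $M=S^2\times S^2$, with coordinates $(z,w)$, product complex structure $J_0$ and diagonal $\Delta$. Let $\sigma_1,\sigma_2$ be the pullbacks from the two factors of the round area form of total area $1$, and put
$$\omega=(1+\lambda)\sigma_1+\sigma_2,\qquad 0<\lambda\le 1 .$$
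Let $\mathcal D$ be the group of diffeomorphisms of $M$ acting trivially on $H_2(M;\mathbb Z)$. Let $G\subset\mathcal D$ be the subgroup preserving $\omega$.

**Theorem A** (Anjos [An, Theorem 1.1]). *The group $G$ is homotopy equivalent to*
$$\Omega\Sigma\big(S^1\wedge SO(3)\big)\times S^1\times SO(3)\times SO(3).$$

**Theorem B** (Anjos [An, Theorems 1.2 and 3.1]). *With coefficients in any field there is an isomorphism of algebras*
$$H_*(G)\cong H_*(SO(3))\otimes\big(H_*(S^1)\amalg H_*(SO(3))\big),$$
*where $\amalg$ is the free product. In particular,*
$$H_*(G;\mathbb Z_2)\cong\Lambda(y_1,y_2)\otimes \mathbb Z_2\langle t,x_1,x_2\rangle/(t^2,\ x_1^2,\ x_2^2,\ x_1x_2+x_2x_1),$$
*with $\deg t=1$ and $\deg x_i=\deg y_i=i$.*

### Previous proofs

Following Gromov [Gr], one lets $G$ act on a contractible space of almost complex structures. Those admitting a holomorphic sphere of square $-2$ form a closed subset $Z$. The earlier proofs use two results about $Z$, from the work of Abreu and McDuff [Ab, AM].

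1. $Z$ is a Fréchet submanifold of codimension two, with a tubular neighbourhood.
2. $Z\simeq G/(S^1\times SO(3))$. To prove this, one shows that $G$ acts transitively on symplectic $(-2)$-spheres, and that the subgroup fixing a neighbourhood of such a sphere is weakly contractible.

Anjos [An] then computes the Pontryagin ring by induction on degree and constructs a homology isomorphism.

Anjos and Granja [AG] deduced from her computation that $BG$ is a homotopy pushout of classifying spaces of compact groups. They noted that a direct proof of this would reprove her theorem. The obstacle was that the tubular neighbourhood was not known to be $G$-invariant.

Abreu, Granja and Kitchloo [AGK] gave a direct proof, for all rational ruled surfaces. Theirs is the simplest earlier route to Theorem A that I know. Even for $0<\lambda\le1$ it needs (1), (2) and two more ingredients.

3. The isotropy representation normal to $Z$, which they obtain from deformation theory.
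4. A slice theorem for the action of $G$, and an action up to homotopy on the tubular neighbourhood.

### What is new

The theorems and the pushout description of $BG$ are known. The proof below is new, and it uses none of (1)–(4). It also uses no earlier computation of a symplectomorphism group and no classification of symplectic forms. Theorem A is obtained without computing the homology of $G$.

The main idea is to replace the tubular neighbourhood by the space of pairs $(J,C)$ with $C$ a $J$-holomorphic sphere homologous to $\Delta$. The group $G$ acts on this space by definition. Such a sphere is determined by three points, and this gives a homotopy pushout square (§3). A single Moser argument identifies all three corners of the square (§4).

Several ingredients are borrowed.

- Coordinates defined by two rulings are Gromov's [Gr].
- Spaces of pairs (form, tamed structure) were used by McDuff [Mc], and a related Moser argument appears in [AGK, §2.3].
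- Lemma 4 is an explicit instance of Lalonde–McDuff inflation [LM, Mc]; see [CPP] for the general tame statement. We prove what we need directly.
- Coffey [Co] also used positive sections to study symplectomorphism groups.
- The passage from the pushout to the product in §5 is formal and is not claimed as new; compare [Ga] and [AG, §4].

**Conventions.** Spaces of maps and tensors carry the $C^\infty$ topology. An *equivalence* is a weak homotopy equivalence. We write $X_{hG}=EG\times_GX$. Besides standard topology and the facts in §2, we use Moser's stability theorem and Smale's theorem [Sm] that $SO(3)\to\mathrm{Diff}^+(S^2)$ is a homotopy equivalence.

## 2. Holomorphic spheres

Let $\mathcal J$ be the space of $\omega$-tame almost complex structures on $M$. It is metrizable and contractible. Let $E=[S^2\times pt]$ be the horizontal class and $F=[pt\times S^2]$ the vertical class, so $[\Delta]=E+F$.

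A *$J$-sphere* is the image of a simple $J$-holomorphic map $S^2\to M$. A *cusp curve* is a connected finite union of $J$-spheres with positive multiplicities. A class is *$J$-indecomposable* if every cusp curve in that class is a single sphere of multiplicity one.

The following standard facts hold for every $J\in\mathcal J$. See [Gr, §2.4], [HLS], [MS, Chapters 2, 3, 5, 7 and §9.4] or [We].

**(H1) Positivity and adjunction.** Each common point of two distinct $J$-spheres contributes at least $1$ to their intersection number, and exactly $1$ only if the intersection there is transverse. A $J$-sphere in class $aE+bF$ satisfies $(a-1)(b-1)\ge0$, with equality if and only if it is embedded.

**(H2) Existence.** There are cusp curves in classes $E$ and $F$ through any point, and in class $E+F$ through any three points. (The corresponding Gromov–Witten invariants equal $1$, as one sees using $J_0$.)

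**(H3) Compactness.** Suppose that $J_n\to J$ and that $B$ is $J$-indecomposable. Any sequence of $J_n$-spheres in class $B$ has a subsequence converging smoothly, after reparametrisation, to a $J$-sphere.

**(H4) Automatic transversality.** An embedded $J$-sphere of square $k-1\ge0$ through $k$ distinct points persists under small changes of $J$ and of the points. It has a holomorphic parametrisation depending continuously on these data.

**(H5) Rulings.** If $B\in\{E,F\}$ is $J$-indecomposable, the $J$-spheres in class $B$ are the fibres of a smooth $\mathbb{CP}^1$-bundle with total space $M$. This bundle is locally trivial in $J$: for $J'$ near $J$ there is a diffeomorphism of $M$, continuous in $J'$ and equal to the identity at $J$, taking each $J$-fibre biholomorphically to a $J'$-fibre. (The last assertion comes from the implicit function theorem, since the moduli space is compact and regular.)

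Let $Z\subset\mathcal J$ be the set of $J$ admitting a $J$-sphere in class $E-F$. Since $(E-F)^2<0$, this sphere is unique; call it $D_J$. Since $E\cdot(E-F)<0$, no $J\in Z$ admits a sphere in class $E$.

**Lemma 1.**

(a) *The $F$-spheres form a ruling for every $J$, and the $E$-spheres form a ruling for every $J\notin Z$.*

(b) *$Z$ is closed, and $D_J$ depends continuously on $J\in Z$.*

(c) *Take three points on three different $F$-spheres. At most one $(E+F)$-sphere contains them. If $J\in Z$, there is such a sphere exactly when none of the points lies on $D_J$.*

*Proof.* A $J$-sphere in class $aE+bF$ has $(a-1)(b-1)\ge0$ and area $(1+\lambda)a+b>0$. If $a\le0$, the first inequality gives $b\le1$, and the second then forces $(a,b)=(0,1)$. If $a=1$, the sphere is embedded, and $b\ge-1$ because $\lambda\le1$.

Thus $F$ is always indecomposable. A cusp curve in class $E+kF$ consists of one sphere in a class $E+bF$ with $-1\le b\le k$, together with $k-b$ spheres in class $F$, counted with multiplicity. So $E-F$ is always indecomposable, and $E$ is indecomposable for $J\notin Z$. Now (a) follows from (H5), and (b) follows from (H3) and the uniqueness of $D_J$.

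Uniqueness in (c) holds because $(E+F)^2=2$. Let $J\in Z$. Every $(E+F)$-sphere misses $D_J$, since $(E+F)\cdot(E-F)=0$. Conversely, suppose that the three points are off $D_J$, and take a cusp curve in class $E+F$ through them. It cannot have $b=0$, as there is no $E$-sphere. It cannot have $b=-1$, as $D_J$ and two $F$-spheres would miss one of the points. So it is an $(E+F)$-sphere. ∎

## 3. A homotopy pushout square

Define three $G$-spaces:
$$
\begin{aligned}
Y_0&=\mathcal J\setminus Z,\\
Y_1&=\{(J,C): J\in\mathcal J,\ C\text{ is a $J$-sphere in class }E+F\},\\
Y_{01}&=\{(J,C)\in Y_1: J\in Y_0\}.
\end{aligned}
$$
Here $Y_1$ is topologised as a quotient of the space of parametrised spheres. Let $p:Y_1\to\mathcal J$ be the projection.

**Proposition 2.** *The following square is a homotopy pushout:*
$$
\begin{array}{ccc}
Y_{01}&\xrightarrow{\ p\ }&Y_0\\
\downarrow&&\downarrow\\
Y_1&\xrightarrow{\ p\ }&\mathcal J .
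\end{array}
$$

*Proof.* By (H5), triples of holomorphically parametrised, distinct $F$-spheres form a locally trivial bundle over $\mathcal J$. The base is contractible and paracompact, so there is a section $J\mapsto(f_1^J,f_2^J,f_3^J)$.

For $(J,C)\in Y_1$, the sphere $C$ meets the image of $f_k^J$ transversally in a single point $f_k^J(q_k)$. The continuous map $(J,C)\mapsto(J,q_1,q_2,q_3)$ is injective by Lemma 1(c), and it has continuous local inverses by (H4). We use it to regard $Y_1$ as an open subset of $\mathcal J\times(S^2)^3$.

For $J\in Z$, let $f_k^J(d_k(J))$ be the point where $D_J$ meets the image of $f_k^J$. The maps $d_k:Z\to S^2$ are continuous. By Tietze's theorem and radial projection, they extend to an open neighbourhood $O$ of $Z$. Put
$$L=\{(J,q)\in O\times(S^2)^3:\ q_k\ne d_k(J)\text{ for }k=1,2,3\}.$$
Stereographic projection from the points $d_k(J)$ makes this open set a real vector bundle over $O$. Lemma 1(c) says that $L|_Z=p^{-1}(Z)$. Now put
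$$W=\{v\in L:\ tv\in Y_1\text{ for all }t\in[0,1]\},\qquad V=p(W).$$
Since $[0,1]$ is compact, $W$ is an open subset of $Y_1$. It contains $p^{-1}(Z)$, and $V$ is an open neighbourhood of $Z$. Scaling to the zero section shows that
$$W\to V\qquad\text{and}\qquad W\cap Y_{01}\to V\cap Y_0$$
are homotopy equivalences.

Consider the diagram
$$
\begin{array}{ccccc}
W\cap Y_{01}&\longrightarrow&Y_{01}&\longrightarrow&Y_0\\
\downarrow&&\downarrow&&\downarrow\\
W&\longrightarrow&Y_1&\longrightarrow&\mathcal J .
\end{array}
$$
The left square is a homotopy pushout because $Y_1=W\cup Y_{01}$ is an open cover. The outer rectangle is equivalent to the square of the open cover $\mathcal J=V\cup Y_0$, so it is a homotopy pushout too. By the pasting law, so is the right square. ∎

The sets $V$ and $W$ need not be invariant, but the square in Proposition 2 is $G$-equivariant. The Borel construction preserves homotopy pushouts, and $\mathcal J$ is contractible. Hence
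$$BG\simeq\operatorname{hocolim}\big((Y_0)_{hG}\leftarrow(Y_{01})_{hG}\to(Y_1)_{hG}\big).\tag{3.1}$$

## 4. The three corners

### Charts

Define two sets of almost complex structures on $M$, with no taming condition, and two subgroups of $\mathcal D$.

- $\mathcal I_0$ consists of the structures that preserve the horizontal and the vertical tangent planes and induce their usual orientations.
- $\mathcal I_1$ consists of the structures that preserve the vertical tangent planes and equal $J_0$ at every point of $\Delta$.
- $A_0=\mathrm{Diff}^+(S^2)\times\mathrm{Diff}^+(S^2)$.
- $A_1$ consists of the diffeomorphisms that permute the vertical spheres, preserve $\Delta$, and have $J_0$-linear differential at every point of $\Delta$.

Put $\mathcal I_{01}=\mathcal I_0\cap\mathcal I_1$ and $A_{01}=A_0\cap A_1$. The group $A_{01}$ is the diagonal $PSL_2(\mathbb C)$. From now on $i\in\{0,1,01\}$. Each $A_i$ preserves $\mathcal I_i$. Let
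$$P_i=\{(J,\phi)\in\mathcal J\times\mathcal D:\ \phi^*J\in\mathcal I_i\}.$$
The groups $G$ and $A_i$ have commuting actions on $P_i$, given by $g(J,\phi)a=(g_*J,g\phi a)$.

There is a $G$-map $P_i\to Y_i$. It sends $(J,\phi)$ to $J$ if $i=0$, and to $(J,\phi(\Delta))$ otherwise. (If $\phi^*J\in\mathcal I_0$, then $J$ admits an $E$-sphere, so $J\notin Z$.) We call $\phi$ a *chart* for the image point.

**Lemma 3.** *The map $P_i\to Y_i$ is a principal $A_i$-bundle.*

*Proof.* A chart takes the vertical spheres to the $F$-spheres. If $i\ne1$, it takes the horizontal spheres to the $E$-spheres. If $i\ne0$, it takes $\Delta$ to $C$ and has complex linear differential at the points of $\Delta$. So two charts $\phi,\phi'$ for the same point satisfy $\phi^{-1}\phi'\in A_i$. It remains to construct charts continuously near each point of $Y_i$.

*Cases $i=0$ and $i=01$.* Each $E$-sphere meets each $F$-sphere once and transversally. So the two rulings identify $M$ with the product of their bases. If $i=0$, let $u_1$ and $u_2$ be holomorphic parametrisations of an $E$-sphere and an $F$-sphere. If $i=01$, let $u_1=u_2$ be a holomorphic parametrisation of $C$, which is a section of both rulings. Define a diffeomorphism by
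$$\phi(z,w)=\big(\text{the $F$-sphere through }u_1(z)\big)\cap\big(\text{the $E$-sphere through }u_2(w)\big).$$
Then $\phi^*J=j_1\oplus j_2$ lies in $\mathcal I_0$. If $i=01$, the map $z\mapsto\phi(z,z)=u_1(z)$ is holomorphic. Hence $j_1$ and $j_2$ are both standard along $\Delta$, and $\phi^*J\in\mathcal I_{01}$.

*Case $i=1$.* The sphere $C$ is a section of the ruling by $F$-spheres. Make three choices:

- a holomorphic parametrisation $u$ of $C$;
- a smooth section $S\subset M$ disjoint from $C$, which exists because $M\setminus C$ is a bundle of planes;
- a smooth complex linear isomorphism $\iota$, covering $u$, from $TS^2$ to the bundle of tangent planes to the $F$-spheres along $C$. This exists because both bundles have degree $2=C\cdot C$.

Let $\phi(z,\cdot)$ be the unique holomorphic parametrisation of the $F$-sphere through $u(z)$ that sends $z$ to $u(z)$ with derivative $\iota_z$, and sends the antipode of $z$ into $S$. By (H5), $\phi$ is a diffeomorphism. Its differential is complex linear on the vertical planes and on $T\Delta$, so $\phi^*J\in\mathcal I_1$.

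In each case $\phi$ fixes $F$ and one of $E$, $E+F$, so $\phi\in\mathcal D$. By (H4) and (H5), the rulings and parametrisations can be chosen continuously at nearby points of $Y_i$. In the last case we keep the same surface $S$, and extend $\iota$ by projecting to the nearby bundle and taking the complex linear part. This gives continuous local sections. ∎

### Taming

For $I\in\mathcal I_0\cup\mathcal I_1$, the horizontal and vertical splitting $v=(v_1,v_2)$ gives
$$I=\begin{pmatrix}j_1&0\\ b&j_2\end{pmatrix},\tag{4.1}$$
where $j_1,j_2$ are positively oriented complex structures. For $\mathcal I_1$, the orientations are correct along $\Delta$ and hence everywhere.

**Lemma 4.** *Every $I\in\mathcal I_i$ is tamed by a closed form cohomologous to $\omega$.*

*Proof.* The form $\omega$ itself tames every $I\in\mathcal I_0$. So let $I\in\mathcal I_1$. Put $\sigma=\sigma_1+\sigma_2$ and $|v|^2=\sigma(v,J_0v)$. Let
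$$r=\frac{|z-w|}{\sqrt{(1+|z|^2)(1+|w|^2)}}\in[0,1]$$
be half the chordal distance from $z$ to $w$. It is Lipschitz and comparable to the distance from $\Delta$. On $M\setminus\Delta$ define, using $J_0$,
$$h=-\log r^2,\qquad \alpha=\tfrac{\sqrt{-1}}{4\pi}(\bar\partial h-\partial h),\qquad \beta=dh\wedge\alpha=\tfrac{\sqrt{-1}}{2\pi}\,\partial h\wedge\bar\partial h .$$
Then $d\alpha=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial h=\sigma$, and $\beta$ is a nonnegative $(1,1)$-form of size $O(r^{-2})$. Also $I-J_0=O(r)$, since $I=J_0$ along $\Delta$.

There are constants $c,c'>0$, depending only on $I$, such that
$$
\begin{aligned}
\sigma_1(v,Iv)&\ge c|v_1|^2,\\
\sigma(v,Iv)&\ge c|v|^2-c'r^2|v_1|^2,\\
\beta(v,Iv)&\ge-c'|v|^2 .
\end{aligned}\tag{4.2}
$$
The first two follow from (4.1): the diagonal terms are positive definite, and the cross term $\sigma_2(v_2,bv_1)$ is $O(r|v_1||v_2|)$. For the third, put $\|v\|^2=\beta(v,J_0v)$ and $e=(I-J_0)v$. By Cauchy–Schwarz,
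$$\beta(v,Iv)\ge\|v\|^2-\|v\|\,\|e\|\ge-\tfrac14\|e\|^2,$$
and $\|e\|=O(r^{-1}|e|)=O(|v|)$.

Given $0<\varepsilon<1$, choose a smooth function $\rho:[0,\infty)\to(0,1]$ with
$$\rho(0)=\varepsilon,\qquad 0\le\rho'\le\varepsilon\rho,\qquad \rho=1\text{ near }\infty .$$
To do so, let $\log\rho$ increase slowly from $\log\varepsilon$ to $0$. Then $r^2\rho(h)\le e^{-h}\varepsilon e^{\varepsilon h}\le\varepsilon$. The form $(\rho(h)-1)\alpha$ vanishes near $\Delta$, so
$$\eta=\omega+d\big((\rho(h)-1)\alpha\big)=\lambda\sigma_1+\rho(h)\sigma+\rho'(h)\beta$$
is a smooth closed form on $M$, cohomologous to $\omega$. By (4.2),
$$\eta(v,Iv)\ge(\lambda c-\varepsilon c')|v_1|^2+\rho(h)(c-\varepsilon c')|v|^2,$$
where $\rho(h)=1$ on $\Delta$. Since $\lambda>0$, the form $\eta$ tames $I$ when $\varepsilon$ is small. ∎

**Lemma 5.** *The space $(P_i)_{hG}$ is weakly contractible.*

*Proof.* Consider the Cayley transform $\mu=(I+J_0)^{-1}(I-J_0)$, with inverse $I=(1-\mu)J_0(1-\mu)^{-1}$. It identifies the structures (4.1) with the $J_0$-antilinear, block lower triangular endomorphisms $\mu$ whose diagonal blocks have norm less than $1$. The set $\mathcal I_0$ is given by the vanishing of the off-diagonal block, and $\mathcal I_1$ by $\mu|_\Delta=0$. These conditions are convex, so each $\mathcal I_i$ is contractible.

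Let $T_i$ be the space of pairs $(\eta,I)$, where $I\in\mathcal I_i$ and $\eta$ is a closed form, cohomologous to $\omega$, that tames $I$. Taming is open in $I$ and convex in $\eta$. Lemma 4 and a partition of unity therefore give a section of $T_i\to\mathcal I_i$. Linear interpolation retracts $T_i$ onto this section, so $T_i$ is contractible.

Now consider
$$P_i\to T_i,\qquad (J,\phi)\mapsto(\phi^*\omega,\phi^*J).$$
Its nonempty fibres are free $G$-orbits. By Moser's theorem, every cohomologous closed form $\eta'$ near a symplectic form $\eta$ equals $\psi^*\eta$ for some $\psi\in\mathcal D$ depending continuously on $\eta'$. Hence the image of the map is open and closed, and the map has local sections over its image. The image contains $(\omega,J_0)$, so it is all of $T_i$. Thus $P_i\to T_i$ is a principal $G$-bundle, and $(P_i)_{hG}\simeq T_i$. ∎

By Lemmas 3 and 5, $(P_i)_{hG}\to(Y_i)_{hG}$ is a principal $A_i$-bundle with weakly contractible total space. So $(Y_i)_{hG}\simeq BA_i$.

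The inclusions $P_{01}\subset P_i$ cover the maps $Y_{01}\to Y_i$ and are equivariant for $A_{01}\subset A_i$. Therefore (3.1) becomes
$$BG\simeq\operatorname{hocolim}(BA_0\leftarrow BA_{01}\to BA_1),\tag{4.3}$$
with maps induced by the inclusions of groups.

### Reduction to compact groups

Let $K_0=SO(3)\times SO(3)\subset A_0$, and let $K_{01}\subset A_{01}$ be its diagonal. Let $S^1\subset A_1$ act by fixing $z$ and rotating $w$ about the axis through $z$. This circle commutes with $K_{01}$. Put $K_1=S^1\times K_{01}\subset A_1$.

**Lemma 6.** *The inclusions $K_i\subset A_i$ are equivalences.*

*Proof.* For $i=0$ this is Smale's theorem. For $i=01$ it is the equivalence $SO(3)\subset PSL_2(\mathbb C)$.

For $i=1$, restriction to $\Delta$ gives $A_1=N\rtimes A_{01}$. Here $N$ consists of the diffeomorphisms $(z,w)\mapsto(z,g_z(w))$ with $g_z(z)=z$ and $dg_z(z)\in\mathbb C^*$. Taking this derivative gives a homomorphism $N\to C^\infty(S^2,\mathbb C^*)$. It is split by the Möbius transformations fixing $z$ and its antipode.

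The kernel is the space of smooth sections of a bundle over $S^2$. The fibre of that bundle is the group of diffeomorphisms of $S^2$ fixing a point with identity derivative, which is contractible by Smale's theorem. So $N\simeq C^\infty(S^2,\mathbb C^*)$. Since $S^2$ is simply connected, this last space deformation retracts onto the constants of modulus one. These correspond to our circle. ∎

## 5. Proofs of the theorems

**Proof of Theorem A.** Let $K=S^1\times SO(3)\times SO(3)$. Regard the compact groups above as the subgroups
$$K_0=\{(1,g,g')\},\qquad K_1=\{(\theta,g,g)\},\qquad K_{01}=K_0\cap K_1 .$$
Then $K/K_0=S^1$, $K/K_1=SO(3)$ and $K/K_{01}=K/K_0\times K/K_1$. So the $K$-space
$$X=\operatorname{hocolim}(K/K_0\leftarrow K/K_{01}\to K/K_1)$$
is the join $S^1*SO(3)\simeq\Sigma(S^1\wedge SO(3))$. By (4.3) and Lemma 6,
$$BG\simeq\operatorname{hocolim}(BK_0\leftarrow BK_{01}\to BK_1)\simeq X_{hK}.\tag{5.1}$$

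The fibration $X\to X_{hK}\to BK$ shows that $G\simeq\Omega(X_{hK})$ is the homotopy fibre of an orbit map $K\to X$. Take the orbit $K/K_0=S^1$. It lies in a cone inside the join, so the orbit map is null-homotopic. Hence
$$G\simeq K\times\Omega X\simeq S^1\times SO(3)\times SO(3)\times\Omega\Sigma(S^1\wedge SO(3)).$$

Both sides have the homotopy type of CW complexes. For $G$, which is a metrizable Fréchet manifold, this follows from [Pa]; for the product it follows from [Mi]. So they are homotopy equivalent. ∎

**Proof of Theorem B.** Let $K'=S^1\times SO(3)\times1$ be the kernel of the last projection $K\to SO(3)$. There is a fibration
$$X_{hK'}\to X_{hK}\to BSO(3),$$
and $BK_{01}\to X_{hK}$ is a homotopy section.

The group $K'$ acts simply transitively on $K/K_{01}$. It acts transitively on $K/K_0$ and $K/K_1$, with stabilisers $K'\cap K_0=SO(3)$ and $K'\cap K_1=S^1$. Hence $X_{hK'}\simeq BS^1\vee BSO(3)$. By (5.1), multiplying two loop maps gives an equivalence
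$$K_{01}\times\Omega\big(BS^1\vee BSO(3)\big)\longrightarrow G.\tag{5.2}$$

Over a field, the loop homology of a wedge of simply connected CW complexes is the free product of their loop homologies. Indeed, the Adams–Hilton model [AH] of the wedge is the free product of the models, and homology commutes with this free product by the Künneth theorem. So (5.2) induces a linear isomorphism
$$H_*(K_{01})\otimes\big(H_*(S^1)\amalg H_*(SO(3))\big)\to H_*(G)$$
that is multiplicative on each tensor factor.

The ring $H_*(SO(3))$ is $\Lambda(x_1,x_2)$ in characteristic $2$ and $\Lambda(x_3)$ otherwise [Ha, §3.D]. Thus $H_*(K_0)$ and $H_*(K_1)$ are graded commutative. Both contain $H_*(K_{01})$, and each contains one of the two free factors. So the images of the two tensor factors commute in the graded sense, and the isomorphism is one of algebras. ∎

**Remark.** The two ends of (4.3) come from the two Lie subgroups of $G$ used in [An]. Suppose $H\subset G$ fixes a point of $Y_i$ with chart $\phi$. Then $BH\to BG$ factors through the map $BH\to BA_i$ induced by $g\mapsto\phi^{-1}g\phi$.

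For $H=SO(3)\times SO(3)$ and the point $J_0$, this homomorphism is the equivalence $K_0\to A_0$. Next let $H=S^1\times SO(3)$ be the Kähler isometry group of the second Hirzebruch surface [AM, §2.3], and let $C$ be its invariant section of square $2$. Here $SO(3)$ rotates $C$, while $S^1$ fixes $C$ and acts on its normal bundle with weight $\pm1$. The proof of Lemma 6 shows that $H\to A_1$ is an equivalence.

## References

[Ab] M. Abreu, *Topology of symplectomorphism groups of $S^2\times S^2$*, Invent. Math. 131 (1998), 1–23.

[AGK] M. Abreu, G. Granja and N. Kitchloo, *Compatible complex structures on symplectic rational ruled surfaces*, Duke Math. J. 148 (2009), 539–600; arXiv:math/0610436.

[AM] M. Abreu and D. McDuff, *Topology of symplectomorphism groups of rational ruled surfaces*, J. Amer. Math. Soc. 13 (2000), 971–1009.

[AH] J. F. Adams and P. J. Hilton, *On the chain algebra of a loop space*, Comment. Math. Helv. 30 (1956), 305–330.

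[An] S. Anjos, *Homotopy type of symplectomorphism groups of $S^2\times S^2$*, Geom. Topol. 6 (2002), 195–218.

[AG] S. Anjos and G. Granja, *Homotopy decomposition of a group of symplectomorphisms of $S^2\times S^2$*, Topology 43 (2004), 599–618; arXiv:math/0303091.

[CPP] P. Chakravarthy, J. Payette and M. Pinsonnault, *J-tamed inflation via tame to compatible deformations*, arXiv:2403.19110.

[Co] J. Coffey, *Symplectomorphism groups and isotropic skeletons*, Geom. Topol. 9 (2005), 935–970.

[Ga] T. Ganea, *A generalization of the homology and homotopy suspension*, Comment. Math. Helv. 39 (1965), 295–322.

[Gr] M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985), 307–347.

[Ha] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[HLS] H. Hofer, V. Lizan and J.-C. Sikorav, *On genericity for holomorphic curves in four-dimensional almost-complex manifolds*, J. Geom. Anal. 7 (1997), 149–159.

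[LM] F. Lalonde and D. McDuff, *The classification of ruled symplectic 4-manifolds*, Math. Res. Lett. 3 (1996), 769–778.

[Mc] D. McDuff, *Symplectomorphism groups and almost complex structures*, in Essays on Geometry and Related Topics, Monogr. Enseign. Math. 38 (2001), 527–556.

[MS] D. McDuff and D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., Amer. Math. Soc., 2012.

[Mi] J. Milnor, *On spaces having the homotopy type of a CW-complex*, Trans. Amer. Math. Soc. 90 (1959), 272–280.

[Pa] R. Palais, *Homotopy theory of infinite dimensional manifolds*, Topology 5 (1966), 1–16.

[Sm] S. Smale, *Diffeomorphisms of the 2-sphere*, Proc. Amer. Math. Soc. 10 (1959), 621–626.

[We] C. Wendl, *Holomorphic Curves in Low Dimensions*, Lecture Notes in Math. 2216, Springer, 2018.
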